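\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PF}[1]{\par\noindent\textsc{Proof of #1.}\ }
\newcommand{\QED}[1]{\hspace*{\fill}$\square$(#1)\par\medskip}

\begin{document}

\title[Seifert fiber spaces which are not primitive/Seifert]
{Seifert fiber spaces obtained from strongly invertible knots but from no primitive/Seifert position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10, 57K30}
\keywords{Dehn surgery, Seifert fiber space, primitive/Seifert position, Heegaard diagram, wave}

\begin{abstract}
We show that infinitely many Seifert fiber spaces over $S^2$ with three exceptional fibers result from integral surgery on strongly invertible hyperbolic knots, although no surgery with a primitive/Seifert position, on any knot, produces them. Infinitely many of these spaces are L-spaces.
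\end{abstract}

\maketitle

\section{Introduction}

Write $K(\gamma)$ for the result of surgery on a knot $K\subset S^3$ along an integral slope $\gamma$. If $K(\gamma)$ is a Seifert fiber space, then $(K,\gamma)$ is a \textit{Seifert fibered surgery}. The main source of such surgeries is a construction of Dean \cite{D}.

Let $S^3=V\cup_FW$ be a Heegaard splitting of genus $2$ and $K$ a simple closed curve in $F$. Attaching $2$--handles to $V$ and $W$ along $K$ gives manifolds $V[K]$ and $W[K]$, whose union is $K(\gamma)$ for the slope $\gamma$ determined by $F$. This is a \textit{primitive/Seifert position} of $(K,\gamma)$ if $V[K]$ is a solid torus and $W[K]$ is Seifert fibered over the disk with two exceptional fibers.

Not every Seifert fibered surgery has such a position. The first examples were on knots without strong inversions \cite{MMM,T}. Strongly invertible examples are due to Song and to Deruelle, Miyazaki and Motegi; see \cite{DMM}. Eudave-Mu\~noz, Jasso, Miyazaki and Motegi \cite{EJMM} then constructed a large family $(K(l,m,n,p),\gamma_{l,m,n,p})$, where $m=0$ or $p=0$. Its members are surgeries on strongly invertible hyperbolic knots, obtained from surgeries on a trefoil knot by twisting along a pair of seiferters.

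In all these works the obstruction is that the knot does not have tunnel number one. This does not prevent the resulting manifold from arising from a primitive/Seifert position of another knot. Let us call a closed $3$--manifold \textit{primitive/Seifert} if it is homeomorphic to $K(\gamma)$ for some $(K,\gamma)$ with a primitive/Seifert position.

\begin{question}\label{q1}
Suppose that a Seifert fiber space over $S^2$ with three exceptional fibers is obtained by integral surgery on a strongly invertible hyperbolic knot. Must it be primitive/Seifert?
\end{question}

The corresponding statement for lens spaces and Berge's construction is a theorem of Greene \cite{Gr}, and primitive/Seifert knots play a similar role in the realization problem for prism manifolds \cite{BHM}. We answer Question~\ref{q1} in the negative, by strengthening the conclusion of \cite[Theorem~1.2]{EJMM} from the surgeries to the manifolds they produce. Put $M(l,m,n,p)=K(l,m,n,p)(\gamma_{l,m,n,p})$.

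\begin{theorem}\label{main}
Infinitely many Seifert fiber spaces over $S^2$ with three exceptional fibers are obtained by integral surgery on strongly invertible hyperbolic knots and are not primitive/Seifert. More precisely, the following hold for all integers $l,n$ with $|l+2|\ge 11$.
\begin{enumerate}
\item If $n\ne0,-1,-2$, then for all but finitely many $m$ the manifold $M(l,m,n,0)$ is not primitive/Seifert. If moreover $l>0$, it is an L-space for all large $|m|$.
\item If $l$ is even and $n\neq 0$, then for all but finitely many $p$ the manifold $M(l,0,n,p)$ is not primitive/Seifert.
\end{enumerate}
A specific example is $M(18,0,1,0)=S^2(\frac12,-\frac27,\frac{20}{341})$.
\end{theorem}

\PF{Theorem~\ref{main}}
The facts needed from \cite{EJMM} are recalled in Subsection~\ref{sub:families}, where the assertion on L-spaces is also checked. The rest of (1) and (2) is Proposition~\ref{prop:notPS}. The specific example is Proposition~\ref{prop:example}.
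\QED{Theorem~\ref{main}}

The main step is Proposition~\ref{prop:bound}, which confines the homology class of the dual knot of a primitive/Seifert surgery to a few short arithmetic progressions. It rests on the wave theorem of Homma, Ochiai and Takahashi \cite{HOT}. The idea of using that theorem to find the meridian of a tunnel number one knot is due to Berge \cite{Be}, and Kang \cite{Ka} applied it to Seifert curves. We do not use the classification of hyperbolic primitive/Seifert knots announced by Berge and Kang (see \cite{Ka}).

Our proof gives no explicit bound for the exceptional values of $m$ and $p$, and it says nothing about the pairs $(l,n)$ omitted from Theorem~\ref{main}. So the following remains open.

\begin{question}
Exactly which of the manifolds $M(l,m,n,p)$ are primitive/Seifert?
\end{question}

\section{Waves, meridians and primitive curves}\label{sec:waves}

Let $S^3=V\cup_FW$ be a genus $2$ Heegaard splitting. A \textit{meridian} of $V$ or $W$ is a nonseparating curve in $F$ which bounds a disk in that handlebody. We represent curves by geodesics of a hyperbolic metric on $F$. They then intersect minimally and are invariant under the hyperelliptic involution $\iota$. The involution acts on each nonseparating curve as a reflection and exchanges its two sides. It preserves the signs of the intersection points of two such curves.

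Let $D\subset F$ be a nonseparating curve. Cut $F$ along $D$ and collapse the two boundary circles to points. The result is a torus $T_D$ with two marked points. A \textit{wave on $D$} is an arc with interior disjoint from $D$ and both ends on one side of $D$, which becomes an essential loop in $T_D$. The \textit{slope} of the wave is the slope of this loop. Disjoint waves on opposite sides of $D$ have the same slope. If $D$ is a meridian of a handlebody, then $T_D$ bounds the solid torus obtained by cutting along the meridian disk, and so has a \textit{meridional} slope.

Suppose that a curve $C$ crosses $D$ in both directions. Then on each side of $D$ some arc of $C-D$ returns to that side. Every such arc is a wave. Indeed, an inessential one would have to enclose the other side of $D$, and a returning arc on that side would then form a bigon. Hence all these waves have a common slope, which we denote by $\sigma_D(C)$. If $C'$ is disjoint from $C$ and also crosses $D$ in both directions, then $\sigma_D(C')=\sigma_D(C)$.

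\begin{definition}
A meridian $C$ of $W$ is a \textit{test curve} for a nonseparating curve $D$ if the two curves cross in both directions and $\sigma_C(D)$ is not meridional for $W$.
\end{definition}

Thus a test curve for $D$ is also a test curve for any nonseparating curve which is disjoint from $D$ and crosses it in both directions.

\begin{theorem}[\cite{HOT}]\label{thm:HOT}
Let $\{D,D'\}$ and $\{C,C'\}$ be complete meridian systems of $V$ and $W$ with more than two intersection points. Then there is an arc with interior disjoint from the four curves and both ends on one side of one of them, with the following property. Replacing that curve by a component of its surgery along the arc gives a complete meridian system with fewer intersection points.
\end{theorem}

The next lemma is a variant of Berge's argument in \cite{Be}.

\begin{lemma}\label{lem:test}
If $C$ is a test curve for a meridian $D$ of $V$, then $\sigma_D(C)$ is meridional for $V$.
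\end{lemma}

\PF{Lemma~\ref{lem:test}}
Choose $D'$ and $C'$ completing $D$ and $C$ to meridian systems with as few intersection points as possible. By minimality, the arc of Theorem~\ref{thm:HOT} has its ends on $C$ or on $D$. It is then either a wave on $C$ of meridional slope disjoint from $D$, or a wave on $D$ of meridional slope disjoint from $C$. The former would make $\sigma_C(D)$ meridional. So the latter holds.
\QED{Lemma~\ref{lem:test}}

From now on $K\subset F$ is a curve with $V[K]$ a solid torus, and $E$ is a meridian of $V$ disjoint from $K$. Note that $K$ is a longitude in $T_E$.

\begin{lemma}\label{lem:coherent}
If $C$ is a test curve for $K$, then no arc of $C-K$ crosses $E$ in both directions.
\end{lemma}

\PF{Lemma~\ref{lem:coherent}}
Otherwise $C$ is a test curve for $E$, and contains a wave on $E$ disjoint from $K$. Then $\sigma_E(C)$ is the slope of $K$, contrary to Lemma~\ref{lem:test}.
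\QED{Lemma~\ref{lem:coherent}}

So every arc of $C-K$ which meets $E$ has a sign. The next lemma says, roughly, that $E$ cannot spiral for a full turn along the waves of $C$ on $K$.

\begin{lemma}\label{lem:key}
No oriented test curve $C$ for $K$ has all of the following properties.
\begin{enumerate}
\item Exactly two arcs of $C-K$ are waves. One of them, $L$, meets $E$ in $\beta\ge1$ points.
\item The sign of the points of $C\cap E$ changes exactly twice along $C$.
\item The arc $R$ of $C-K$ preceding $L$ meets $E$ at least $\beta+1$ times, with sign opposite to that of $L$. The arc following $L$ meets $E$, with the same sign as $L$.
\item Some arc $\eta\subset E$ crosses $C$ in both directions, and contains no point of $L$ and none of the last $\beta$ points of $R\cap E$.
\end{enumerate}
\end{lemma}

\PF{Lemma~\ref{lem:key}}
Suppose that $C$ exists. Starting at the initial point of $L$, name the points of $C\cap E$ as $L_1,L_2,\dots$ in the forward direction and $R_1,R_2,\dots$ in the backward direction. Let $\omega_t\subset C$ be the arc from $R_t$ to $L_t$. The following two claims contradict each other.

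\begin{claim}\label{cl:unlinked}
The pairs $\{R_t,L_t\}$, $1\le t\le\beta+1$, are pairwise unlinked in the circle $E$.
\end{claim}

\PF{Claim~\ref{cl:unlinked}}
Put $\mathcal E_0=E$, and obtain $\mathcal E_t$ from $\mathcal E_{t-1}$ by surgery along $\omega_t$. These surgeries respect the orientation of $E$, and the $t$--th one removes just the points $R_t,L_t$ from the intersection with $C$. For $t\le\beta$ the multicurve $\mathcal E_t$ still contains $\eta$. Moreover the signs of $C\cap\mathcal E_t$ change exactly twice along $C$, once along $\omega_{t+1}$. It suffices to show that for each $t\le\beta$ both ends of $\omega_{t+1}$ lie on one component of $\mathcal E_t$.

Call $\mathcal E_t$ \textit{good} if it meets $C$ minimally and consists of parallel copies of the two curves of a complete meridian system of $V$, both of which occur.

Since $C$ is a test curve for $E$, the wave $\omega_1$ has meridional slope. So $\mathcal E_1$ is a complete meridian system $\{E_1,E_2\}$. Each of the two pairs of pants bounded by $E\cup E_1\cup E_2$ contains exactly one arc of $C$ with both ends on $E$. Hence the minimal intersection numbers satisfy
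\begin{equation}\label{eq:count}
|C\cap E|=|C\cap E_1|+|C\cap E_2|+2,
\end{equation}
and $\mathcal E_1$ is good.

Suppose that $\mathcal E_t$ is good and $t\le\beta$. The arc $\eta$ contains a wave on $C$ of slope $\sigma_C(E)$. Thus $C$ is a test curve for the component of $\mathcal E_t$ containing $\eta$, and by Lemma~\ref{lem:test} it has a wave of meridional slope on that component. Such a wave crosses the other curve of the system algebraically zero times. Therefore $C$ contains a wave on one curve $D$ of the system which is disjoint from the other curve $D'$. Applying $\iota$ gives a second one, on the other side of $D$.

These two waves account for both changes of sign of $C\cap\mathcal E_t$, so one of them is $\omega_{t+1}$. If $\mathcal E_t$ contains $j$ copies of $D$, then the next $j$ surgeries split these copies one after another. Each is split into a copy of $D'$ and a copy of a third meridian $D''$. The count \eqref{eq:count}, applied to $D,D',D''$, shows that $\mathcal E_{t+j}$ is good. We repeat this until $\beta+1$ surgeries have been made.
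\QED{Claim~\ref{cl:unlinked}}

\begin{claim}\label{cl:linked}
The pairs $\{R_1,L_1\}$ and $\{R_{\beta+1},L_{\beta+1}\}$ are linked in $E$.
\end{claim}

\PF{Claim~\ref{cl:linked}}
Say that $L$ crosses $E$ upward, and that it starts at $x\in K$ and ends at $y\in K$, on the side $K^+$. The second wave $\iota L$ has its ends on the other side $K^-$. Each of the following three arcs leaves $K^-$ and first meets $E$ from below:
\begin{itemize}
\item $R$, traversed backward from $x$, which reaches $R_1$;
\item the arc following $L$, which starts at $y$ and reaches $L_{\beta+1}$;
\item $\iota L$, traversed from $\iota y$, which reaches a point that we call $X$.
\end{itemize}
The last two may coincide.

These three initial segments are parallel in the four--holed sphere $F-(K\cup E)$. Otherwise two of them would separate $K^+$ from the upper side of $E$, which their images under $\iota$ join. So the segments span a band. The band misses $L_1$, because the segment of $C$ arriving there from below comes from $K^+$. It also misses the point $\iota x$ of $K^-$, because the segment of $\iota L$ starting there meets $E$ from above.

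Since $\iota$ is a reflection of $K$, the pair $\{x,\iota x\}$ does not separate $y$ from $\iota y$. Hence, at the end of the band on $E$, the points $L_{\beta+1}$ and $X$ lie on the same side of $R_1$.

The waves $L$ and $\iota L$ cut $F-K$ into two annuli, and $E$ meets each annulus in $\beta$ spanning arcs. Traversed backward, $R$ starts on the boundary component containing $\iota L$ of one annulus, and crosses the spanning arcs of that annulus in cyclic order. So $R_1$ and $R_{\beta+1}$ lie on the spanning arc which ends at $X$. Because $R$ is embedded, the order on this arc is $X,R_1,R_{\beta+1}$. The interior of a spanning arc does not contain $L_1$.

Thus an arc of $E$ runs from $L_{\beta+1}$ through $R_1$ to $R_{\beta+1}$ and avoids $L_1$.
\QED{Claim~\ref{cl:linked}}

This completes the proof.
\QED{Lemma~\ref{lem:key}}

\section{Dual knots of primitive/Seifert surgeries}\label{sec:dual}

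In Subsection~\ref{sub:forms} we describe the two forms that a primitive/Seifert position can take. In Subsection~\ref{sub:bound} we restrict the homology class of the dual knot. In Subsection~\ref{sub:limit} we study this class as one exceptional fiber varies.

\subsection{Two types of position}\label{sub:forms}

Let $M=S^2(r_1,r_2,r_3)$, where $r_i=\beta_i/\alpha_i$ and $\alpha_i\ge2$. Denote the exceptional fibers by $f_i$ and a regular fiber by $h$. We take section curves $c_i\subset\partial N(f_i)$ with $c_1+c_2+c_3=0$, so that $\alpha_ic_i+\beta_ih$ is the meridian of $N(f_i)$. We orient $f_i$ so that $h=\alpha_if_i$ in homology.

Call $r_i$ \textit{generic} if $\beta_i\not\equiv\pm1\pmod{\alpha_i}$. Throughout this section we assume that one $\alpha_i$ is $2$ and the other two invariants are generic. Then the base orbifold is hyperbolic, and the Seifert fibration of $M$ is unique.

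Suppose that $M=V[K]\cup W[K]$ comes from a primitive/Seifert position. The fibration of $W[K]$ extends over the irreducible manifold $M$. So we may number the fibers so that $V[K]=N(f_3)$. Then $T_K=\partial N(f_3)$, and $E$ is the meridian of $N(f_3)$. Change the sections so that $0<r_1,r_2<1$, and put
\[
\alpha=\alpha_3,\qquad \sigma=c_3-h,\qquad \beta=|\alpha_3+\beta_3|.
\]
In $T_K$, the slope of $E$ has distance $\alpha$ from $h$ and distance $\beta\geq 1$ from $\sigma$. In terms of arbitrary sections,
\begin{equation}\label{eq:beta}
\beta/\alpha=\bigl|\,r_3+1+\lfloor r_1\rfloor+\lfloor r_2\rfloor\,\bigr|.
\end{equation}

By Boileau, Rost and Zieschang \cite{BRZ}, every genus $2$ Heegaard splitting of $W[K]$ is vertical. Thus, after possibly exchanging $f_1$ and $f_2$, one of the following holds. Here $T_i$ is $\partial N(f_i)$ with a disk removed, and the joining arcs project to simple arcs in the base.

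\smallskip\noindent
\textit{Type I.} The handlebody $W$ is a regular neighborhood of $f_1$, $f_2$ and an arc joining them. We have $F=T_1\cup T_2$, and $K$ meets each $T_i$ in one arc of slope $h$.

\smallskip\noindent
\textit{Type II.} The handlebody $W$ is the exterior in $M$ of $f_1$, $f_3$ and an arc joining them. We have $F=T_1\cup T_3$, and $K\subset T_1$ is the meridian of $N(f_1)$.

\smallskip
If $\beta_1\equiv\pm1\pmod{\alpha_1}$, the second splitting is isotopic to the first \cite{BRZ}. So in type~II we may assume that $r_1$ is generic. In type~I we use any numbering in which $r_2$ is generic.

A \textit{spoke} is an arc in $F-K$ running from a chosen side of $K$ to the other side. It can be closed up along $K$, and then defines a class in $H_1(W[K])$. Two spokes differ by a class in $H_1(T_K)$. The \textit{height} of $\lambda\in H_1(T_K)$ is the integer $j$ with $\lambda=jf_3$ in $H_1(N(f_3))$.

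Once a base spoke $a$ is chosen, every spoke has a height, namely that of its difference from $a$. For a suitable orientation of $E$, there is an integer $k$ such that each spoke of height $j$ has algebraic intersection number $j-k$ with $E$. The dual knot $K^*\subset M$ is isotopic to a meridian of $V$ which misses $E$ and meets $K$ once. This curve is a closed up spoke of height $k$. Hence, with a suitable orientation,
\[
[K^*]=[a]+k[f_3]\in H_1(M).
\]

\subsection{The homology class of the dual knot}\label{sub:bound}

\begin{proposition}\label{prop:bound}
The base spoke can be chosen so that the following hold.
\begin{enumerate}
\item In type I, $[K^*]=c_1+kf_3$ with $-2\beta\le k\le\alpha+2\beta$.
\item In type II, $[K^*]=\pm f_1+kf_3$ with $|k|\le\alpha+\beta$. If $\alpha_2=2$, then $|k|\le\beta$.
\end{enumerate}
\end{proposition}

\PF{Proposition~\ref{prop:bound}}
(1) Let $P\subset T_1$ and $Q\subset T_2$ be the meridians of $N(f_1)$ and $N(f_2)$, oriented to cross $K$ in the same direction. The curve $P$ is cut by $K$ into two bands of parallel spokes: $\alpha_1-\beta_1$ of them close up to $c_1$, and $\beta_1$ of them to $c_1+h$. Likewise $Q$ is cut into two bands, which close up to $-c_2-h$ and $-c_2$. Each band of $Q$ has at least two spokes, since $r_2$ is generic.

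Take $a$ in the first band of $P$. As $(-c_2-h)-c_1=\sigma$, the heights of the bands are
\[
0,\ \alpha\quad\text{for }P,\qquad \varepsilon\beta,\ \alpha+\varepsilon\beta\quad\text{for }Q,
\]
where $\varepsilon=\pm1$.

Let $C$ be the band sum of $P$ and $Q$ along an arc of $K-(P\cup Q)$ joining them. It is a meridian of $W$. In the pairs of pants bounded by $P\cup Q\cup C$, each arc of $K$ joins different boundary curves, so $C$ meets $K$ minimally. A subarc of $K$ leaves $C$, crosses $P$, follows the band, crosses $Q$ and returns to $C$. This is a wave on $C$ crossing $P$ once. Therefore $C$ is a test curve for $K$.

The band is attached at the first or last point of $P$ on the arc $K\cap T_1$. Following $P$ permutes the points of $P\cap K$ by a rotation, so the two spokes meeting at this point belong to different bands. The same holds for $Q$. Consequently, if $C$ is oriented as $P$, then $C-K$ consists of:
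\begin{itemize}
\item the spokes of $P$, except one from each band;
\item the spokes of $Q$, except one from each band, traversed backward;
\item two waves lying between these two groups, each formed from an omitted spoke of $P$ and a reversed omitted spoke of $Q$.
\end{itemize}
The slope of these waves is one of $\sigma,\sigma+h,\sigma-h$. A wave disjoint from two spokes meets the loop that they form in $T_K$ at most once. Both $\sigma+h$ and $\sigma-h$ are such loops, and they have distance $2$. So the slope is $\sigma$, and each wave has intersection number $-\varepsilon\beta$ with $E$.

Suppose that $\varepsilon=1$ and $k>\alpha+2\beta$. By Lemma~\ref{lem:coherent}, the waves and the spokes from $P$ cross $E$ negatively, and each reversed spoke from $Q$ crosses $E$ positively at least $\beta+1$ times. Let $L$ be the wave which follows the spokes from $Q$. Then conditions (1)--(3) of Lemma~\ref{lem:key} hold.

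The two bands of $Q$ differ by $h$, so they lie in different components of $F-(K\cup L\cup\iota L)$. Both bands occur in $C$. In the component not containing $R$, a spanning arc of $E$ therefore leads from a positive point of $C\cap E$ to a negative point on $\iota L$. This gives condition (4), contradicting Lemma~\ref{lem:key}.

So $k\le\alpha+2\beta$ if $\varepsilon=1$. Reversing all heights, we get $k\ge-2\beta$ if $\varepsilon=-1$. It remains to bound $k$ on the other side.

If $r_1$ is generic, exchange the roles of $P$ and $Q$. This gives $k\ge-\beta$ if $\varepsilon=1$, and $k\le\alpha+\beta$ if $\varepsilon=-1$.

Otherwise $\alpha_1=2$. Then $K-P$ consists of two arcs, one missing $Q$ and one crossing it $\alpha_2$ times. Band $Q$ to $\alpha_2$ parallel copies of $P$ along the second arc, so as to remove these crossings. The resulting meridian $Q'$ crosses the first arc $\alpha_2$ times in one direction, so the pair $P,Q'$ again has the form of type~I. Each spoke of $Q$ has acquired a reversed spoke of $P$ at each end, one of height $0$ and one of height $\alpha$. Thus a spoke of height $j$ has become a reversed spoke of height $\alpha-j$. Replacing $Q$ by $Q'$ therefore changes the sign of $\varepsilon$, and both bounds follow.

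\smallskip
(2) The handlebody $W$ has a meridian $A$ meeting each of $T_1,T_3$ in one arc of slope $h$. Cutting $W$ along the disk bounded by $A$ gives a fibered neighborhood of $f_2$. Its boundary is divided into two fibered annuli, coming from $T_1$ and $T_3$, by two fibers, each passing through one copy of the disk.

Take a meridian $C$ of this solid torus crossing each annulus $\alpha_2$ times. Sliding a copy of the disk across one strand of $C$ changes the total class of $C\cap T_1$ by $\pm h$. So we can arrange that this class is $\alpha_2c_1+h$. The total class of $C\cap T_3$ is then $\alpha_2c_3-(\beta_2+1)h$. It follows that:
\begin{itemize}
\item $C\cap T_1$ consists of $\alpha_2-1$ arcs of class $c_1$ and one arc of class $c_1+h$;
\item each arc of $C\cap T_3$ has class $\sigma$ or $\sigma+h$, and both arcs have class $\sigma$ if $\alpha_2=2$.
\end{itemize}

The curve $K=\alpha_1c_1+\beta_1h$ crosses each arc of class $c_1$ in $\beta_1\ge2$ points. It crosses the arc of class $c_1+h$ in $\alpha_1-\beta_1\ge2$ points of the opposite sign. In passing from one kind of arc to the other, $K$ crosses $A$ once. Hence $C$ is a test curve for $K$.

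The arcs of $C-K$ contained in the pair of pants $T_1-K$ are parallel spokes. Take one of them as $a$; it closes up to $\pm f_1$. Exactly two arcs of $C-K$ are waves, namely those at the two ends of the arc of class $c_1+h$. Each wave is preceded and followed by spokes parallel to $a$, traversed in opposite directions.

Let $B=\beta$ if $\alpha_2=2$, and $B=\alpha+\beta$ otherwise. By Lemma~\ref{lem:coherent}, each wave meets $E$ in $\beta'$ points, where $1\le\beta'\le B$. Every spoke of $C$ has height at most $B$ in absolute value.

Suppose that $|k|>B$. Then the sign of a spoke of $C$ depends only on the direction in which it is traversed. So, for a suitable orientation of $C$, conditions (1)--(3) of Lemma~\ref{lem:key} hold with $\beta'$ in place of $\beta$. The rectangle between the two parallel spokes adjacent to $L$ is crossed by $|k|>\beta'$ arcs of $E$. The one through the $(\beta'+1)$--st point of $R\cap E$, counted from the end of $R$, gives condition (4). This contradicts Lemma~\ref{lem:key}.
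\QED{Proposition~\ref{prop:bound}}

\subsection{Varying the third fiber}\label{sub:limit}

When $\alpha$ is large, Proposition~\ref{prop:bound} allows many values of $k$. The next proposition reduces them to the heights of finitely many fixed classes.

\begin{proposition}\label{prop:limit}
Let $Y=D^2(\frac12,r)$ with $r$ generic, and let $\nu$ be a slope on $\partial Y$ with $H_1(Y(\nu))$ finite. Consider an infinite sequence of distinct generic slopes $\rho$ at distance one from $\nu$. Suppose that each $Y(\rho)$ comes from a primitive/Seifert position with $W[K]=Y$, and that $\beta/\alpha$ converges to a number in $(0,1)$. Then, along a subsequence, the type is constant and $k$ is the height of a fixed class $\lambda\in H_1(\partial Y)$.
\end{proposition}

\PF{Proposition~\ref{prop:limit}}
After passing to a subsequence we may regard $W$, $K$ and the curves constructed in the proof of Proposition~\ref{prop:bound} as fixed. Only $E$ and $V$ vary. We may also assume that $\beta<\alpha$.

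We first find a fixed test curve for $E$. In type~II, if $k=0$ infinitely often, take $\lambda=0$. If $k\ne0$, then $C$ crosses $E$ in both directions, and so is a test curve for $E$.

In type~I we have $\alpha_1=2$, so we may choose $\varepsilon$ freely. If $k\ge\alpha$ take $\varepsilon=1$, and if $k\le0$ take $\varepsilon=-1$. In either case some spoke of $C$ has sign opposite to that of the waves, and $C$ is a test curve for $E$. If $0<k<\alpha$, then $P$ crosses $E$ in both directions. A wave of $E$ on $P$ misses the two arcs of $K-P$. These arcs form a loop in $T_P$ at distance $\alpha_2\geq 2$ from the meridional slope, while the wave meets this loop at most once. So $P$ is a test curve for $E$.

Along a subsequence, then, a subarc $\omega$ of a fixed curve, $P$ or $C$, is a wave on $E$ of meridional slope, by Lemma~\ref{lem:test}. Surgery on $E$ along $\omega$ gives a complete meridian system $\{E_1,E_2\}$ of $V$.

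\begin{claim}\label{cl:bounded}
One of the classes $[E_1],[E_2]\in H_1(F)$ is bounded along a subsequence.
\end{claim}

\PF{Claim~\ref{cl:bounded}}
Give $T_K$ a flat metric in which the two waves of $C$ on $K$ are parallel closed geodesics through the marked points, and the spokes of $C$ (and of $P$ in type~I) are straight. Shearing the two complementary annuli in opposite senses slides one marked point along its geodesic and keeps the spokes straight.

By Lemma~\ref{lem:coherent}, $E$ meets each annulus in $\beta$ spanning arcs. So after a suitable shear $E$ is isotopic, in the complement of the marked points, to a closed geodesic of slope $\rho$. A shear by one full turn corresponds to changing $k$ by $\beta$. The ratio $k/\beta$ is bounded by Proposition~\ref{prop:bound}. Hence the shears are bounded, and so are the lengths of the spokes.

Let $\pi\colon T_K\to\mathbb R/\mathbb Z$ be the linear fibration with fibers of slope $\nu$. It maps $E$ homeomorphically onto $\mathbb R/\mathbb Z$. After a small change of the shear, the marked points lie on different fibers. These fibers cut $T_K$ into two annuli, with cores $\nu_1,\nu_2\subset F-K$. Since the shears are bounded, we may assume that the isotopy classes of $\nu_1,\nu_2$ in $F$ are fixed. With parallel orientations, $[\nu_1]-[\nu_2]=\pm[K]$.

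The wave $\omega$ crosses $K$, because its slope is not that of $K$. So each end of $\omega$ is joined to a marked point by a straight segment of bounded length which does not cross $E$. Adjacent strands of $E$ are at distance $O(1/\alpha)$, and they make an angle $O(1/\alpha)$ with $\nu$. Therefore the image under $\p$-free notation $\pi$ of each end of $\omega$ is within $O(1/\alpha)$ of the image of a marked point.

If this is the same marked point for both ends, then one arc of $E-\omega$ has bounded length, and the claim follows. Otherwise, apart from pieces of bounded length, the two arcs of $E-\omega$ lie in the two annuli. Thus $[E_i]=m_i[\nu_i]+O(1)$ for some integers $m_1,m_2$.

Since $V\cup W=S^3$, the curves $E_1,E_2$ form a basis of $H_1(W)\cong\mathbb Z^2$. Taking determinants in this group gives
\[
\pm1=m_1m_2\det(\nu_1,\nu_2)+O(|m_1|+|m_2|+1).
\]
Here $|\det(\nu_1,\nu_2)|=|\det(\nu_1,K)|=|H_1(Y(\nu))|\ne0$. So $\min(|m_1|,|m_2|)$ is bounded.
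\QED{Claim~\ref{cl:bounded}}

We may now assume that $[E_1]$ is constant. It has intersection number $\pm1$ with $K$. So, modulo $[K]$, we have $\pm[E_1]=[a]+\lambda$ for a fixed $\lambda\in H_1(T_K)$. Since $E_1$ misses $E$, the height of $\lambda$ is $k$.
\QED{Proposition~\ref{prop:limit}}

\section{Seifert fiber spaces which are not primitive/Seifert}

In Subsection~\ref{sub:families} we recall the manifolds $M(l,m,n,p)$ and determine the possible classes of a dual knot. In Subsection~\ref{sub:proof} we compare these classes with those allowed by Section~\ref{sec:dual}.

\subsection{The manifolds $M(l,m,n,p)$}\label{sub:families}

Fix $l,n$ as in Theorem~\ref{main}(1) or (2); we speak of Family~1 and Family~2. Put $\ell=|l+2|\ge11$ and $s=2n+1$, and define the following quantities.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 &\text{Family 1}\ (p=0)&\text{Family 2}\ (m=0)\\ \hline
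b&-(n+1)&ln+n+1\\
q&2s+1&l^2n+l-1\\
v&s(l+1)+2&-(2n+1)\\
u&sl^2+2l-2&8n+2\\
w&s(l+2)+2&2n(l+2)+2\\[2pt]
\rho&\dfrac{mv-ln-n-1}{mu-l^2n-l+1}&\dfrac{pv+n+1}{pu-4n-3}
\end{array}
\]
Let $r=b/q$, $\nu=v/u$ and $Y=D^2(\frac12,r)$. By \cite[Section~3]{EJMM},
\[
M(l,m,n,p)=S^2(\tfrac12,r,\rho)=Y(\rho),
\]
and $K(l,m,n,p)$ is a strongly invertible hyperbolic knot, except possibly when $(n,p)=(-1,0)$ or $(1,1)$ in Family~2.

In both families $q$ is odd, $r$ is generic, and $\rho$ has distance one from $\nu$. Also $0<|r|,|\nu|<1$. Hence, for large $|m|$ or $|p|$, the slope $\rho$ is generic and $\lfloor\rho\rfloor=\lfloor\nu\rfloor$. In Family~1 we have $|s|\ge3$ and $-\frac27\le r\le-\frac29$. In Family~2 we have $\nu<0$.

In Family~1 with $l>0$ and $|m|$ large, the normalized invariants are $(-1;\frac12,r+1,\rho)$. Since $\frac12+(r+1)\ge1$, the manifold is an L-space by the criterion of Lisca and Stipsicz \cite{LS}. L-space surgeries in this family were studied by Motegi \cite{Mo}.

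Denote by $f_{1/2}$, $f_r$, $f_\rho$ the three exceptional fibers. Identify $H_1(Y)$ with $\mathbb Z$ so that $h=2q$. Then $f_{1/2}=q$ and $f_r=\pm2$. The sections at these two fibers are $-q$ and $-2b$, and the section on $\partial Y$ is $c=q+2b$. Direct calculation gives
\begin{equation}\label{eq:square}
uc+2qv=w^2 .
\end{equation}
Thus $\nu$ represents $w^2\in H_1(Y)$, and $f_\rho=\pm w^2$ in $H_1(Y(\rho))$.

\begin{lemma}\label{lem:link}
Let $d=|H_1(Y(\rho))|$. If $Y(\rho)$ is obtained by integral surgery on a knot in $S^3$, and $z\in H_1(Y)$ represents the dual knot, then $z^2\equiv\pm w^2\pmod d$.
\end{lemma}

\PF{Lemma~\ref{lem:link}}
Choose a basis $\mu,\mu'$ of $H_1(\partial Y)$ mapping to $1,0\in H_1(Y)$. Write $\rho=d\mu+e\mu'$ and $\nu=w^2\mu+e'\mu'$. These slopes have distance one, so $ew^2\equiv\pm1\pmod d$. The self--linking of $\mu$ in $Y(\rho)$ is $\pm e/d$, while that of the dual knot is $\pm1/d$. Hence $ez^2\equiv\pm1\pmod d$ as well.
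\QED{Lemma~\ref{lem:link}}

For $i,j\in\mathbb Z$ put $H(i,j)=ui-2vj$.

\begin{lemma}\label{lem:arith}
\begin{enumerate}
\item If $qi+cj=\pm w$ with $i$ odd, then $|H(i,j)|\ge w^2-2|w|$.
\item If $qi+cj=\pm w\pm2$ with $i$ even, then $|H(i,j)|\ge16|w|-4$.
\end{enumerate}
\end{lemma}

\PF{Lemma~\ref{lem:arith}}
We have the following solutions, all with $i$ even. In the last column the upper sign belongs to Family~1.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
qi+cj&(i,j)\text{ in Family 1}&(i,j)\text{ in Family 2}&H(i,j)\\ \hline
w&(2,\ l-2)&(l,\ 2-l)&2w\\
2&(2,\ -4)&(-l^2-2l-2,\ l^2)&4\pm2(l+2)w
\end{array}
\]
Two solutions with the same value of $qi+cj$ differ by $t(c,-q)$ for some $t\in\mathbb Z$. By \eqref{eq:square} this changes $H$ by $tw^2$. Since $c$ is odd, it changes the parity of $i$ exactly when $t$ is odd.

In (1) we therefore have $\pm H=2w+tw^2$ with $t$ odd, which gives the bound. In (2) we have
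\[
\pm H=2w\bigl(1\pm(l+2)+t'w\bigr)\pm4,\qquad t'\in\mathbb Z.
\]
Since $|w|\ge2\ell-2$, the bracket has absolute value at least $\ell-3\ge8$.
\QED{Lemma~\ref{lem:arith}}

\subsection{Nonexistence of primitive/Seifert positions}\label{sub:proof}

\begin{proposition}\label{prop:notPS}
In each family, $Y(\rho)$ is primitive/Seifert for only finitely many $\rho$.
\end{proposition}

\PF{Proposition~\ref{prop:notPS}}
Assume the contrary. Pass to an infinite sequence in which the type of the position and the numbering of the fibers are constant. Let $z\in H_1(Y)$ represent the dual knot. In each case below we find a bounded choice of $z$. Since $d\to\infty$, Lemma~\ref{lem:link} then forces
\begin{equation}\label{eq:pin}
z=\pm w .
\end{equation}

\smallskip\noindent
\textit{Case 1: $f_3=f_\rho$.}
By \eqref{eq:beta}, $\beta/\alpha$ converges to $\theta=|\nu+1+\lfloor r\rfloor|\in(0,1)$. In Family~1, $\theta=|\nu|$. By Proposition~\ref{prop:limit} we may assume that $k$ is the height of a fixed class $\lambda=xh+jc$. Then $k/\alpha=x-j\rho$, which converges to $x-j\nu$.

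In type~I we can take $z=qi+cj$ with $i=2x-1$. Passing to the limit in Proposition~\ref{prop:bound}(1) gives $|H(i,j)|\le|u|(1+4\theta)$. By \eqref{eq:pin} and Lemma~\ref{lem:arith}(1),
\[
w^2-2|w|\le|u|(1+4\theta).
\]
In Family~1 the left side is at least $(|s|\ell-2)(|s|\ell-4)$, and the right side is
\[
|u|+4|v|\le|s|(\ell^2+8\ell+8)+2\ell+14 .
\]
This is impossible for $|s|\ge3$ and $\ell\ge11$. In Family~2 it is impossible because $|w|\ge20|n|\ge2|u|$.

In type~II we have $f_1=f_r$ and $\alpha_2=2$, and we can take $z=\pm2+qi+cj$ with $i=2x$. Proposition~\ref{prop:bound}(2) gives $|H(i,j)|\le2|u|\theta$. In Family~1, $|u|\theta=|v|=|w-s|\le2|w|$. In Family~2, $|u|\theta\le|w|$. Both contradict Lemma~\ref{lem:arith}(2).

\smallskip\noindent
\textit{Case 2: $f_3\ne f_\rho$.}
If $f_3=f_{1/2}$, then \eqref{eq:beta} gives $\beta=1$. If $f_3=f_r$, it gives $\beta<|q|$, and $\beta\le\frac79|q|$ in Family~1. By Proposition~\ref{prop:bound} we can take $z$ as in one of the following.
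\begin{enumerate}
\item[(a)] Type I, $f_3=f_r$: $z$ is odd and $|z|\le|q|+4\beta$.
\item[(b)] Type I, $f_3=f_{1/2}$, numbered so that $f_1=f_r$: $z\equiv-2b\pmod q$ and $|z|<4|q|$.
\item[(c)] Type II, $f_3=f_{1/2}$, $f_1=f_r$: $z=\pm2+kq$ with $|k|\le3$.
\item[(d)] Type II, $f_3=f_{1/2}$, $f_1=f_\rho$: $z=\pm w^2+kq$ with $|k|\le3$.
\item[(e)] Type II, $f_3=f_r$, $f_1=f_\rho$: $z=\pm w^2\pm2k$ with $|k|\le\beta$.
\end{enumerate}

In (d), \eqref{eq:pin} implies that $k$ is even. So (d) and (e) both give $w^2-|w|\le2|q|$. This is clearly false in Family~1. In Family~2 it is false because
\[
w^2-|w|\ge|n|(2\ell-2)(2\ell-3)>2|n|(\ell^2+5\ell+7)\ge2|q| .
\]

In Family~1, each of (a)--(c) gives $|z|\le\frac{37}9|q|<11|s|-2\le|w|$, contrary to \eqref{eq:pin}.

In Family~2, (a) is impossible because $w$ is even. In (b) and (c), \eqref{eq:pin} implies that $q$ divides one of
\[
n,\qquad 2nl+3n+2,\qquad n(l+2),\qquad n(l+2)+2 .
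\]
These numbers are nonzero and smaller than $|q|$ in absolute value, which is again a contradiction.
\QED{Proposition~\ref{prop:notPS}}

When $d$ is a prime congruent to $3$ modulo $4$, no passage to a limit is needed.

\begin{proposition}\label{prop:example}
The manifold $M(18,0,1,0)=S^2(\frac12,-\frac27,\frac{20}{341})$ is not primitive/Seifert.
\end{proposition}

\PF{Proposition~\ref{prop:example}}
Here $q=7$ and $w=62$, and $d=1303$ is a prime congruent to $3$ modulo $4$. By Lemma~\ref{lem:link}, a dual knot represents $\pm62\in\mathbb Z/1303$. The three exceptional fibers represent $7$, $2$ and $65$.

Suppose that $f_3=f_\rho$, so that $\alpha=341$ and $\beta=20$. In type~I we need $-7+65k\equiv\pm62$. This means $k\equiv801$ or $843$, whereas Proposition~\ref{prop:bound} gives $-40\le k\le381$. In type~II we need $65k\equiv\pm60$ or $\pm64$ with $|k|\le20$, which has no solution.

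Otherwise we are in one of the situations (a)--(e) above, with $\beta=5$ when $f_3=f_r$. In (a)--(c) we have $|z|<28$. In (d) and (e) the class is $\pm65+7k$ with $|k|\le3$, or $\pm65+2k$ with $|k|\le5$. None of these is $\pm62$.
\QED{Proposition~\ref{prop:example}}

\end{document}
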